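# Associated families of Kähler submanifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract:** *Burstall, Eschenburg, Ferreira and Tribuzy proved that a simply connected Kähler submanifold of $\mathbb R^n$ has an associated family exactly when the $(1,1)$-part of its second fundamental form is parallel. We give a shorter, self-contained proof, consisting of two commutator formulas, one trace computation and an integration. It yields a formula for the deformed immersions, from which we read off the behaviour of their Gauss maps.*

## 1. Introduction

A piece of a catenoid can be bent into a helicoid without stretching. During the bending the principal curvatures stay fixed while the principal directions turn. Every simply connected surface of constant mean curvature can be bent in this way.

To pose the problem in higher dimensions, let $f:M\to\mathbb R^n$ be an isometric immersion of a simply connected Kähler manifold, with second fundamental form $\alpha$. Put
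$$
\mathcal R_\vartheta=\cos(\vartheta)I+\sin(\vartheta)J,\qquad
\alpha_\vartheta(x,y)=\alpha(\mathcal R_\vartheta x,\mathcal R_\vartheta y).
$$
Is each $\alpha_\vartheta$ again the second fundamental form of an isometric immersion $f_\vartheta$? By the main theorem of [BEFT] (Theorem 1 there and here), the answer is yes exactly when the *pluri-mean curvature*
$$
\alpha^{(1,1)}(x,y)=\tfrac12\big(\alpha(x,y)+\alpha(Jx,Jy)\big)
$$
is parallel.

The proof in [BEFT], the only one we know of, invokes the existence theorem for submanifolds and checks its three hypotheses separately. The Gauss equation needs the curvature identities of a Kähler metric and an inspection of types. The Codazzi equation produces the condition on $\alpha^{(1,1)}$. The Ricci equation is the hard one: the normal bundle is split along the image of $\alpha^{(1,1)}$, two cases are distinguished, and one of them requires a further statement about parallel homomorphisms.

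In Ch. 2 we treat tangent and normal vectors together. We rotate only the direction of differentiation in the Gauss and Weingarten formulas. The curvature of the resulting connection has just two components. One is the derivative of $\alpha^{(1,1)}$, and a one-line trace computation shows that the other vanishes with it. Parallel transport then gives a map $U_\vartheta:M\to SO(n)$, and the family is
$$
df_\vartheta=U_\vartheta\circ df\circ\mathcal R_\vartheta .
$$
We need no splitting of the normal bundle, no case distinction, no Kähler curvature identity and no existence theorem for submanifolds. Only two existence results are used: on a simply connected manifold, flat connections have parallel frames and closed 1-forms are exact.

The tools come from harmonic map theory. The circle of flat connections is that of Uhlenbeck [U], extended to pluriharmonic maps by Ohnita and Valli [OV]. The trace computation is the matrix form of a positivity argument from [OV]; see also [ET, p. 298] and the last section of [BK]. Both are proved here in full. The inverse of $U_\vartheta$ occurs in the proof of [BEFT, Theorem 3], where it is assembled from $f_\vartheta$ once that immersion is known to exist. Our contribution is to reverse this order: $U_\vartheta$ is constructed first, and $f_\vartheta$ follows from it by one differentiation and one integration.

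The later chapters are not needed for Theorem 1. The formula for $df_\vartheta$ gives the known relation to the Gauss map (Theorem 2). Combined with an argument of Dajczer and Gromoll [DG], it also identifies the irreducible immersions with isotropic Gauss map (Theorem 3), without the restriction on hyper-Kähler factors made in [BEFT, Theorem 9]. An example in Ch. 5 shows that the positivity argument cannot be omitted.

## 2. Associated families of immersions

Let $M$ be a connected, simply connected Kähler manifold of complex dimension $m$. Let $f:M\to\mathbb R^n$ be an isometric immersion (a *Kähler immersion*) with normal bundle $N$. We extend all tensors and the inner product complex linearly. The eigenbundles $T'$ and $T''$ of $J$ for $i$ and $-i$ are parallel, and $\mathcal R_\vartheta$ acts on them by $\lambda=e^{i\vartheta}$ and $\bar\lambda$.

Isometric immersions $f_\vartheta:M\to\mathbb R^n$ form an *associated family* of $f$ if there are parallel bundle isomorphisms $\psi_\vartheta:Nf_\vartheta\to N$ with
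$$
\psi_\vartheta\circ\alpha_{f_\vartheta}=\alpha_\vartheta. \tag{1}
$$
We call $f$ *ppmc* if its pluri-mean curvature is parallel, that is, if $(D_y\alpha)(T',T'')=0$ for all $y$.

Identify $TM$ with $T=df(TM)$, so that $M\times\mathbb R^n=T\oplus N$. Ordinary differentiation in $\mathbb R^n$ splits as
$$
\partial_x=D_x+A_x .
$$
Here $D$ is the sum of the Levi-Civita and normal connections, and $A_x$ is the skew-symmetric map which interchanges $T$ and $N$ and satisfies $A_xy=\alpha(x,y)$ for $y\in T$.

Choose local holomorphic coordinates and write $e_j=\partial/\partial z_j$ and $e_{\bar j}=\partial/\partial\bar z_j$. The indices $a,b$ may be barred or unbarred. We regard $\partial_a$, $D_a$, $A_a$ as operators on $\mathbb C^n$-valued functions. In the identity $[\partial_a,\partial_b]=0$, the terms preserving $T$ and $N$ and the terms interchanging them vanish separately:
$$
[D_a,D_b]+[A_a,A_b]=0,\qquad [D_a,A_b]=[D_b,A_a]. \tag{2}
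$$

The operator $[D_a,A_b]$ is the covariant derivative of the matrix $A_b$. It is therefore skew-symmetric and interchanges $T$ and $N$, so it is determined by its values on tangent vectors:
$$
[D_a,A_b]\,y=(D_a\alpha)(e_b,y)+\alpha(D_ae_b,y).
$$
Since $D_ae_b=D_be_a$, the second equation in (2) says that $D\alpha$ is totally symmetric (Codazzi). Moreover $D_je_{\bar k}=D_{\bar k}e_j$ lies in $T'\cap T''=0$. Hence $[D_j,A_{\bar k}]\,y=(D_y\alpha)(e_j,e_{\bar k})$, and
$$
f\text{ is ppmc}\iff [D_j,A_{\bar k}]=0\ \text{ for all } j,k. \tag{3}
$$

**Theorem 1.** *A Kähler immersion $f:M\to\mathbb R^n$ has an associated family if and only if it is ppmc.*

**Proof.** Let $f$ be ppmc. Consider the metric connection
$$
\nabla_x=D_x+A_{\mathcal R_\vartheta x}
$$
on $M\times\mathbb R^n$. Thus $\nabla_j=D_j+\lambda A_j$ and $\nabla_{\bar k}=D_{\bar k}+\bar\lambda A_{\bar k}$, and (2) gives
$$
[\nabla_j,\nabla_k]=(\lambda^2-1)[A_j,A_k],\qquad
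[\nabla_j,\nabla_{\bar k}]=(\bar\lambda-\lambda)[D_j,A_{\bar k}]. \tag{4}
$$
The second commutator vanishes by (3), and the first by Lemma 1 below. Since $\nabla$ is real, it is flat. Parallel transport to a base point therefore defines a map $U=U_\vartheta:M\to SO(n)$ with
$$
\partial_x(Us)=U\nabla_xs\qquad\text{for all } s:M\to\mathbb R^n. \tag{5}
$$

Define an $\mathbb R^n$-valued 1-form by $\omega(y)=U\mathcal R_\vartheta y$. As $\mathcal R_\vartheta$ is parallel, (5) with $s=\mathcal R_\vartheta Y$ reads
$$
\partial_X(\omega(Y))=\omega(D_XY)+U\alpha_\vartheta(X,Y) \tag{6}
$$
for all vector fields $X,Y$. The last term is symmetric and $D$ is torsion free, so $\omega$ is closed. Thus $\omega=df_\vartheta$ for some $f_\vartheta:M\to\mathbb R^n$.

Since $U$ and $\mathcal R_\vartheta$ are orthogonal, $f_\vartheta$ is an isometric immersion with tangent bundle $U(T)$ and normal bundle $U(N)$. By (6) its second fundamental form is $U\alpha_\vartheta$. By (5), for a section $\xi$ of $N$ the normal part of $\partial_x(U\xi)$ is $UD_x\xi$. Hence $\psi_\vartheta=(U|_N)^{-1}$ is parallel and satisfies (1).

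Conversely, suppose that (1) holds for some $\vartheta$ with $\lambda^2\ne1$. Since $\psi_\vartheta$ is parallel, the Codazzi equation of $f_\vartheta$ shows that $D\alpha_\vartheta$ is totally symmetric. For $x,y\in T'$ and $\bar z\in T''$ we obtain
$$
(D_x\alpha)(y,\bar z)=(D_x\alpha_\vartheta)(y,\bar z)=(D_{\bar z}\alpha_\vartheta)(x,y)=\lambda^2(D_x\alpha)(y,\bar z).
$$
So $(D_{T'}\alpha)(T',T'')=0$. Together with its complex conjugate, this is the ppmc condition. $\square$

**Lemma 1.** *If $f$ is ppmc, then $[A_j,A_k]=0$ for all $j,k$.*

**Proof.** Put $C=[A_j,A_k]$. By (2) we also have $C=-[D_j,D_k]$, so $C$ commutes with $A_{\bar j}$ by (3). The Hermitian adjoint of $A_j$ is $-A_{\bar j}$, hence $C^*=[A_{\bar k},A_{\bar j}]$. Therefore
$$
\operatorname{trace}(CC^*)=\operatorname{trace}\big(C[A_{\bar k},A_{\bar j}]\big)=\operatorname{trace}\big([A_{\bar j},C]A_{\bar k}\big)=0,
$$
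and $C=0$. $\square$

**Remark.** The isomorphisms $\psi_\vartheta$ just constructed are isometries. If all $f_\vartheta$ are made to agree with $f$ at the base point, they depend smoothly on $\vartheta$, and $f_0=f$. The converse direction is local. It uses a single angle $\vartheta\notin\pi\mathbb Z$ and does not require $\psi_\vartheta$ to be isometric.

## 3. The Gauss map

Let $Gr$ be the Grassmannian of $2m$-planes in $\mathbb R^n$ and $\tau:M\to Gr$, $\tau(p)=T_p$, the Gauss map. As usual, $\tau^*TGr=\operatorname{Hom}(T,N)$ with the connection induced by $D$, and $d\tau(x)=A_x|_T$.

The map $\tau$ is *pluriharmonic* if $Dd\tau$ vanishes on $T'\otimes T''$. Maps $\tau_\vartheta$ are *associated* to $\tau$ if
$$
\phi_\vartheta\circ d\tau_\vartheta=d\tau\circ\mathcal R_\vartheta
$$
for parallel isomorphisms $\phi_\vartheta:\tau_\vartheta^*TGr\to\tau^*TGr$ preserving the curvature tensor of $Gr$. The first statement below is due to Ferreira and Tribuzy [FT], and the second is [BEFT, Theorem 3].

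**Theorem 2.** *A Kähler immersion $f$ is ppmc if and only if $\tau$ is pluriharmonic. In that case the Gauss maps $\tau_\vartheta=U_\vartheta\tau$ of the immersions $f_\vartheta$ are associated to $\tau$.*

**Proof.** We have $(Dd\tau)(e_j,e_{\bar k})=[D_j,A_{\bar k}]|_T$, so the first statement is (3).

For the second, put $\phi_\vartheta(h)=U^{-1}hU$. At each point $p$ this is the differential of the isometry $U(p)^{-1}$ of $Gr$, so it preserves the curvature tensor. It is parallel because, by (5), $U$ maps $T$ and $N$ by parallel isomorphisms onto the tangent and normal bundles of $f_\vartheta$. Again by (5), $d\tau_\vartheta(x)$ sends $Uy$ to $UA_{\mathcal R_\vartheta x}y$, which is the required equation. $\square$

## 4. Isotropy

A ppmc immersion $f$ is *isotropic* if every $f_\vartheta$ is congruent to $f$. We call $\tau$ *isotropic* if for every $\vartheta$ there is $g\in O(n)$ with $g\tau_\vartheta=\tau$. Further, $f$ is *pluriminimal* if $\alpha^{(1,1)}=0$. It is *irreducible* if $T$ is not an orthogonal sum of two nonzero parallel subbundles $T_1,T_2$ with $\alpha(T_1,T_2)=0$.

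In [BEFT, Theorem 9], isotropic Gauss maps are treated by means of twistor lifts to flag manifolds, assuming that $M$ has no hyper-Kähler factor. We compare instead two isometric immersions with the same Gauss map, as in [DG].

**Theorem 3.** *Let $f$ be an irreducible ppmc immersion. Then $\tau$ is isotropic if and only if $f$ is pluriminimal or isotropic.*

**Proof.** If $f$ is isotropic, so is $\tau$. If $f$ is pluriminimal, then $\alpha(x,\mathcal R_\vartheta y)=\alpha(\mathcal R_\vartheta x,y)$. So $V=\mathcal R_\vartheta\oplus I_N$ satisfies $V^{-1}A_xV=A_{\mathcal R_\vartheta x}$, first on $T$ and then on $N$ by skew-symmetry. As $V$ is $D$-parallel, it solves (5). Hence $V=gU$ for a constant $g\in O(n)$, and $g\tau_\vartheta=V\tau=\tau$.

Conversely, let $g\tau_\vartheta=\tau$. Then $gU$ preserves $T$ and $N$, and $\kappa=gU\mathcal R_\vartheta=d(gf_\vartheta)$ is an orthogonal automorphism of $T$. Multiply (6) by $g$ and compare tangent and normal parts. We find that $\kappa$ is parallel and
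$$
\alpha(x,\kappa y)=gU\alpha_\vartheta(x,y). \tag{7}
$$
The right hand side is symmetric, so $\alpha(x,\kappa y)=\alpha(\kappa x,y)$. The same identity then holds for the parallel self-adjoint map $\kappa+\kappa^{-1}$, so $\alpha$ vanishes between its distinct eigenbundles. By irreducibility, $\kappa+\kappa^{-1}=2cI$ for a constant $c$.

Put $H=\operatorname{trace}\alpha=\operatorname{trace}\alpha_\vartheta$. Taking the trace of (7) gives $cH=gUH$. If $H$ is not identically zero, then $c=\pm1$. Thus $\kappa=\pm I$ and $gf_\vartheta=\pm f+\text{const}$. This holds for every $\vartheta$, so $f$ is isotropic.

If $H\equiv0$, then $f$ is pluriminimal by a result of Dajczer and Rodríguez [DR], which here follows from Lemma 1. Indeed, $\langle[A_j,A_k]e_{\bar j},e_{\bar k}\rangle=0$ means
$$
|\alpha(e_j,e_{\bar k})|^2=\langle\alpha(e_j,e_{\bar j}),\alpha(e_k,e_{\bar k})\rangle .
$$
If the $e_j$ form a unitary basis at a given point, the right hand sides add up to $\frac14|H|^2=0$ there. $\square$

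**Remark.** Some irreducibility assumption is needed. The product of a piece of catenoid with a round sphere has isotropic Gauss map, but it is neither pluriminimal nor isotropic.

## 5. An example

Definiteness of the inner product enters the proof of Theorem 1 only in the last line of Lemma 1. We show that it is really needed there. For maps into symmetric spaces, the corresponding phenomenon was observed by Schäfer [S].

Give $\mathbb R^4$ a basis $v_1,v_2,w_1,w_2$ with $\langle v_j,w_k\rangle=\delta_{jk}$ and $\langle v_j,v_k\rangle=\langle w_j,w_k\rangle=0$. Define $f:\mathbb C^2\to\mathbb C^2\oplus\mathbb R^4$ by
$$
f(z)=z+|z_1|^2\,w_1+2\operatorname{Re}(z_1z_2)\,w_2 .
$$
The induced metric is the standard one. The constant vectors $w_1,w_2$ are normal everywhere, and $\alpha$ is the constant Hessian of $f$. Hence $D\alpha=0$ and $f$ is ppmc.

At the origin $v_1$ is normal, with $A_1v_1=-2e_1$ and $A_2v_1=0$. Therefore
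$$
[A_1,A_2]v_1=2\alpha(e_2,e_1)=2w_2\neq0 ,
$$
and by (4) the connection $\nabla$ is not flat when $\lambda^2\ne1$. But if $f_\vartheta$ satisfied (1) with a parallel isometry $\psi_\vartheta$, then $U=(df_\vartheta\circ\mathcal R_{-\vartheta})\oplus\psi_\vartheta^{-1}$ would solve (5), and $\nabla$ would be flat. So no such $f_\vartheta$ exists for $\vartheta\notin\pi\mathbb Z$.

## References

[BEFT] F.E. Burstall, J.-H. Eschenburg, M.J. Ferreira, R. Tribuzy: *Kähler submanifolds with parallel pluri-mean curvature*, Differential Geom. Appl. **20** (2004), 47–66. Theorem numbers refer to arXiv:math/0111217.

[BK] F.E. Burstall, I. Khemar: *Twistors, 4-symmetric spaces and integrable systems*, arXiv:0804.4235.

[DG] M. Dajczer, D. Gromoll: *Real Kaehler submanifolds and uniqueness of the Gauss map*, J. Diff. Geom. **22** (1985), 13–28.

[DR] M. Dajczer, L. Rodríguez: *Rigidity of real Kaehler submanifolds*, Duke Math. J. **53** (1986), 211–220.

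[ET] J.-H. Eschenburg, R. Tribuzy: *Associated families of pluriharmonic maps and isotropy*, manuscripta math. **95** (1998), 295–310.

[FT] M.J. Ferreira, R. Tribuzy: *Kählerian submanifolds of $\mathbb R^n$ with pluriharmonic Gauss map*, Bull. Soc. Math. Belg. **45** (1993), 183–197.

[OV] Y. Ohnita, G. Valli: *Pluriharmonic maps into compact Lie groups and factorization into unitons*, Proc. London Math. Soc. (3) **61** (1990), 546–570.

[S] L. Schäfer: *Integrability of generalized pluriharmonic maps*, arXiv:1502.03253.

[U] K. Uhlenbeck: *Harmonic maps into Lie groups (classical solutions of the chiral model)*, J. Diff. Geom. **30** (1989), 1–50.
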